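\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist{itemsep=4pt, topsep=2pt, leftmargin=22pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Cge}[1]{\mathcal{C}_{#1}^{\ge 2}}
\newcommand{\les}{\le_s}
\newcommand{\ges}{\ge_s}
\newcommand{\Sg}{\mathfrak S}

\title[Schur-positive trees of large degree]
{Schur-positive trees of large degree via noncommutative symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spider~$S(a,2^d)$ is Schur positive whenever $a\ge 61000d^2$, so Schur-positive trees have unbounded degree. We also prove that, for large~$n$, every Schur-positive tree on~$n$ vertices has maximum degree at most~$6\sqrt n\log n$. Thus the largest possible degree, which Dahlberg, She, and van Willigenburg had conjectured to be about~$n/2$, is~$n^{1/2+o(1)}$. Among spiders its exact order is~$\sqrt n$. For the construction, a ribbon expansion in the algebra of noncommutative symmetric functions and an injection between weighted Yamanouchi words show that a long leg supplies many factors~$e_2$. A trace inequality shows that these factors absorb the negative terms created by the center. The upper bound for trees comes from a variance inequality for characters of the symmetric group.
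\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a graph~$G$, due to Stanley~\cite{Sta95}, is
\[
X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where~$\kappa$ ranges over the proper colorings of~$G$ by positive integers. One calls~$G$ \emph{$e$-positive} or \emph{Schur positive} when~$X_G$ is a nonnegative combination of elementary symmetric functions or of Schur functions, respectively. The first property implies the second.

Both properties have mostly been studied for graphs with little branching. The Stanley--Stembridge conjecture, proved by Hikita~\cite{Hik24}, concerns unit interval graphs. The Stanley--Gasharov conjecture, now known to be false, concerns claw-free graphs; see Matherne and Morales~\cite{MM26} and the account in~\cite{TW}. Trees offer a natural test of how much branching positivity can tolerate. For $e$-positivity the answer is very little. Dahlberg, She, and van Willigenburg~\cite{DSv20} gave a logarithmic bound on the maximum degree of an $e$-positive tree. Zheng~\cite{Zhe22} lowered the bound to~$5$, and Tom~\cite{Tom} lowered it to~$4$.

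We study the same problem for Schur positivity. Let~$\Delta_s(n)$ be the largest degree of a vertex in a Schur-positive tree on~$n$ vertices. Dahlberg, She, and van Willigenburg \cite[Theorem~39 and Conjecture~42]{DSv20} proved that $\Delta_s(n)\le\lceil n/2\rceil$, conjectured that $\Delta_s(n)\ge\lfloor n/2\rfloor$, and checked the conjecture for~$n\le19$. Rambeloson and Shareshian~\cite{RS20} showed that it fails for~$n=20$. Their counterexample left two questions open.
\begin{itemize}
\item Is there, for every~$k$, a Schur-positive tree with a vertex of degree~$k$?
\item What is the growth rate of~$\Delta_s(n)$?
\end{itemize}
To our knowledge, the literature contains no unbounded lower bound and no sublinear upper bound for~$\Delta_s(n)$.

Recent work has concentrated on maximum degree~$3$. The \emph{spider}~$S(a_1,\dots,a_r)$ consists of~$r$ paths with $a_1,\dots,a_r$ edges, its \emph{legs}, glued at one common end, its \emph{center}. We write~$S(a,2^d)$ for the spider with one leg of length~$a$ and~$d$ further legs of length~$2$. D.~Wang and M.~Wang~\cite{WW23} conjectured the Schur positivity of several families of three-legged spiders. Thibon and Wang~\cite{TW} proved it for~$S(a,2,1)$ and~$S(a,4,1)$. D.~Wang and W.~Wang proved it for~$S(a,b,2)$ in~\cite{WW26a}, and classified the Schur-positive three-legged spiders in~\cite{WW26b}.

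In this paper, we answer the first question affirmatively and determine the exponent in the second. We prove that~$S(a,2^d)$ is Schur positive for all~$d\ge1$ and $a\ge61000d^2$, and that
\[
\frac{\sqrt n}{250}<\Delta_s(n)\le 6\sqrt n\,\log n
\]
for all sufficiently large~$n$; see Theorems~\ref{thm:spider} and~\ref{thm:upper}. In particular, the conjecture above fails for every large~$n$. For spiders the order is exactly~$\sqrt n$, by Theorem~\ref{thm:upper.spider}. We do not know whether the logarithm can be removed for general trees. None of the proofs relies on a computer.

Our construction follows the method of Thibon and Wang~\cite{TW}. They lift the path formula of Shareshian and Wachs~\cite{SW16} to the algebra~$\mathrm{NSym}$ of noncommutative symmetric functions, where its ribbon coefficients are powers of two. They then compare weighted Yamanouchi words by injections, and extend inequalities checked in degree~$10$ to all higher degrees. We use their ribbon calculation and two of their word moves to prove that, in \emph{every} Schur coefficient, almost all the weight of a long leg comes from compositions with many parts~$2$ (Proposition~\ref{prop:pattern}). The place of their computer check is taken by inequalities valid for all~$d$ (Proposition~\ref{prop:prefix}), which we prove by estimating traces.

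Several other ideas have precedents. Proposition~\ref{prop:pattern} is an analog of Kesten's pattern theorem~\cite{Kes63}. The trace interpretation of Schur coefficients of trees, and the pointed characteristic used in Lemma~\ref{lem:model}, come from Pawlowski~\cite{Paw22}. Replacing transpositions by an averaged Jucys--Murphy element is the device in Okounkov's proof of Thoma's theorem~\cite{Oko97}. Products of matrices sampled with and without replacement were compared, in norm, by Recht and R\'e~\cite{RR12}. The variance of a sum of cycles, which gives our upper bound, is the quantity that appears for the Plancherel measure in Kerov's central limit theorem~\cite{Ker93}.

We collect background in~\S\ref{sec:pre} and treat the long leg in~\S\ref{sec:path}. The lower bound is proved in~\S\ref{sec:lower}, and the upper bounds in~\S\ref{sec:upper}.

\section{Preliminaries}\label{sec:pre}

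Logarithms are natural, $[n]=\{1,\dots,n\}$, and $(n)_k=n(n-1)\dotsm(n-k+1)$.

\subsection{Compositions and Yamanouchi words}

For a word~$w$ over the positive integers, let~$\ell(w)$ be its length and~$m_i(w)$ its number of letters~$i$. Its \emph{content} is $(m_1(w),m_2(w),\dots)$. We view a composition $I\vDash n$ as a word with sum~$n$, and write~$K\preceq J$ if~$J$ refines~$K$. The concatenation of~$I$ and~$K$ is~$IK$. Merging the last part of~$I$ with the first part of~$K$ gives the near concatenation~$I\triangleright K$. Let~$\Cge n$ be the set of compositions of~$n$ with no part~$1$, so that $\Cge0=\{\emptyset\}$.

The \emph{runs} of a word~$y$ are its maximal strictly increasing factors, and their lengths form its \emph{run type}~$\tau_y$. We separate runs by the symbol~$\mid$. A word is \emph{Yamanouchi} if the content of each prefix is a partition. Along a strictly increasing factor, the difference $m_i-m_{i+1}$ is smallest at one of the two ends. Hence, for strictly increasing words $\xi_1,\dots,\xi_l$,
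\begin{equation}\label{eq:yam}
\xi_1\dotsm\xi_l\text{ is Yamanouchi}
\iff
\text{each $\xi_1\dotsm\xi_k$ has a partition as its content.}
\end{equation}

\subsection{Commutative and noncommutative symmetric functions}

We follow~\cite[Chapter~7]{Sta99} for symmetric functions and use real coefficients. We write $f\les g$ if~$g-f$ is Schur positive. Such an inequality may be multiplied by any Schur-positive function. Stanley~\cite[Theorem~2.5]{Sta95} showed that
\begin{equation}\label{eq:p}
X_G=\sum_{E'\subseteq E(G)}(-1)^{|E'|}p_{\tau(E')},
\end{equation}
where the \emph{type}~$\tau(E')$ lists the component orders of~$(V(G),E')$. For the path~$P_n$ on~$n$ vertices we use the following formula from~\cite{SW16}; see also~\cite[Theorem~3.1]{TW}.

\begin{theorem}[Shareshian and Wachs]\label{thm:SW}
For~$n\ge1$,
\[
X_{P_n}=\sum_{i_1\dotsm i_s\vDash n}i_1(i_2-1)\dotsm(i_s-1)\,e_{i_1}\dotsm e_{i_s}.
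\]
\end{theorem}

The algebra~$\mathrm{NSym}$ of Gelfand et al.~\cite{GKLLRT95} is freely generated by $\Lambda_1,\Lambda_2,\dots$. Its abelianization~$\rho$ sends $\Lambda^J=\Lambda_{j_1}\Lambda_{j_2}\dotsm$ to $e_J=e_{j_1}e_{j_2}\dotsm$. We index ribbons by columns, and write~$R'_K$ for the noncommutative ribbon Schur function with column heights~$K$. Then
\begin{equation}\label{eq:ribbon}
\Lambda^J=\sum_{K\preceq J}R'_K
\quad\text{and}\quad
R'_IR'_K=R'_{IK}+R'_{I\triangleright K},
\end{equation}
where~$I$ and~$K$ are nonempty in the second formula. For ribbons, the Littlewood--Richardson rule reads as follows.

\begin{theorem}[Littlewood and Richardson]\label{thm:LR}
The coefficient $[s_\nu]\rho(R'_K)$ counts the Yamanouchi words of content~$\nu$ and run type~$K$. Equivalently, $[s_\nu]e_J$ counts the Yamanouchi words of content~$\nu$ that are concatenations of strictly increasing words of lengths $j_1,j_2,\dots$.
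\end{theorem}

\subsection{The group algebra and traces}

For a finite set~$U$, let~$\ch$ be the linear map on~$\mathbb R[\Sg_U]$ that sends a permutation of cycle type~$\mu$ to~$p_\mu$. For $\lambda\vdash|U|$, let~$V^\lambda$ be the irreducible real $\Sg_U$-module, with an invariant inner product and with character~$\chi^\lambda$. The Frobenius formula gives
\begin{equation}\label{eq:frob}
[s_\lambda]\ch(\alpha)=\tr(\alpha\mid V^\lambda).
\end{equation}
For~$B\subseteq U$, the antisymmetrizer
\[
\pi_B=\frac1{|B|!}\sum_{\sigma\in\Sg_B}\sgn(\sigma)\sigma
\]
acts as an orthogonal projection. As an element of~$\mathbb R[\Sg_B]$ it has $\ch(\pi_B)=e_{|B|}$. We write~$\cyc(\sigma)$ for the number of cycles of~$\sigma$.

If~$\nu/\mu$ is a single box in row~$i$ and column~$j$, put $c(\nu/\mu)=j-i$. The next statement is part of Young's orthogonal form; see~\cite{OV96}.

\begin{proposition}[Young, Jucys, and Murphy]\label{prop:young}
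Let $\lambda\vdash m+2$. Then~$V^\lambda$ is an orthogonal direct sum of $\Sg_m$-modules $V^{\mu,\nu}\cong V^\mu$, one for each chain $\mu\subset\nu\subset\lambda$ with $\mu\vdash m$ and $\nu\vdash m+1$. The sum of transpositions $\sum_{b\le m}(b,\,m+1)$ acts on~$V^{\mu,\nu}$ as the scalar~$c(\nu/\mu)$. Every unit vector $v\in V^{\mu,\nu}$ satisfies
\[
\bigl\langle (m+1,\,m+2)v,\,v\bigr\rangle=\frac1{c(\lambda/\nu)-c(\nu/\mu)}.
\]
\end{proposition}

We also need a standard consequence of Horn's product inequality for singular values; see~\cite[Section~3.3]{HJ91}.

\begin{proposition}[Horn]\label{prop:horn}
Let $\varsigma_1(M)\ge\varsigma_2(M)\ge\dotsb$ denote the singular values of~$M$. For square matrices $M_1,\dots,M_k$ of the same size,
\[
|\tr(M_1\dotsm M_k)|\le\sum_i\varsigma_i(M_1)\dotsm\varsigma_i(M_k).
\]
\end{proposition}

\section{Ribbon expansions and the reduction for a long leg}\label{sec:path}

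This section separates the long leg of~$S(a,2^d)$ from the center. We then use weighted Yamanouchi words to prove the Schur inequalities needed in~\S\ref{sec:lower}.

\subsection{The path lift and the spider reduction}

For $J=j_1\dotsm j_s$, put $u_J=(j_1-1)\dotsm(j_s-1)$. As in~\cite{TW}, define
\[
\widetilde A_n=\sum_{J\in\Cge n}u_J\Lambda^J
\quad\text{and}\quad
A_n=\rho(\widetilde A_n).
\]
Thus $A_0=1$, $A_1=0$, and
\begin{equation}\label{eq:rec}
A_n=\sum_{j=2}^n(j-1)e_jA_{n-j}\qquad(n\ge1).
\end{equation}
Let~$e_j^{(i)}$ be obtained from~$e_j$ by setting~$x_i=0$. For fixed~$d\ge1$ and any~$j\ge0$, put
\[
F_j=\sum_{i\ge1}x_i\bigl(e_2+e_2^{(i)}\bigr)^d\,e_j^{(i)}.
\]
The following identity trades the long leg for cliques, as does the recurrence in \cite[Proposition~3.1]{WW26b}.

\begin{lemma}\label{lem:reduction}
For~$a\ge1$, we have $X_{S(a,2^d)}=\sum_{j=0}^aF_jA_{a-j}$.
\end{lemma}

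\begin{proof}
Set $X_{P_0}=1$. Writing $i_1=1+(i_1-1)$ in Theorem~\ref{thm:SW} gives $X_{P_a}=\sum_{j=0}^ae_jA_{a-j}$. Let~$X_a^{(i)}$ enumerate the proper colorings of~$P_a$ in which a fixed end avoids the color~$i$, with $X_0^{(i)}=1$. Then $X_{P_a}=X_a^{(i)}+x_iX_{a-1}^{(i)}$ for~$a\ge1$. Therefore
\[
\sum_{a\ge0}X_a^{(i)}t^a
=\frac{\sum_je_jt^j}{1+x_it}\sum_nA_nt^n
=\sum_je_j^{(i)}t^j\sum_nA_nt^n.
\]
In particular, $X_2^{(i)}=e_2+e_2^{(i)}$. Sorting colorings by the color of the center gives $X_{S(a,2^d)}=\sum_ix_i(X_2^{(i)})^dX_a^{(i)}$, and the lemma follows.
\end{proof}

\subsection{The ribbon expansion and a weighted injection}

The next expansion is a variant of \cite[Theorem~3.3 and Lemma~3.6]{TW}.

\begin{lemma}\label{lem:ribbon}
For~$n\ge2$, we have $\widetilde A_n=\sum_{K\in\Cge n}2^{n-2\ell(K)}R'_K$.
\end{lemma}

\begin{proof}
Put $f_k=\sum_{J\in\Cge k}u_J$. Then
\[
\sum_{k\ge0}f_kt^k=\Bigl(1-\frac{t^2}{(1-t)^2}\Bigr)^{-1}=1+\frac{t^2}{1-2t},
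\]
so $f_1=0$ and $f_k=2^{k-2}$ for~$k\ge2$. By~\eqref{eq:ribbon}, the coefficient of~$R'_K$ in~$\widetilde A_n$ is $f_{k_1}f_{k_2}\dotsm$.
\end{proof}

\begin{lemma}\label{lem:harnack}
The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $2\le j\le n$, we have $e_jA_{n-j}\les2^{2-j}A_n$.
\item For $n\ge4$, we have $A_n\les5e_2A_{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-column term in Lemma~\ref{lem:ribbon} gives $2^{j-2}e_j\les A_j$. The product $\widetilde A_j\widetilde A_{n-j}$ consists of the terms $u_J\Lambda^J$ of~$\widetilde A_n$ for which~$J$ has a partial sum~$j$. Hence $A_jA_{n-j}\les A_n$, and~(1) follows.

For~(2), fix $\nu\vdash n$. Consider the Yamanouchi words~$y$ of content~$\nu$ with $\tau_y\in\Cge n$, and give them the weights $\wt(y)=2^{n-2\ell(\tau_y)}$. Let $w_2$, $w_3$, and~$w_4$ be the total weights of those whose first run has length~$2$, length~$3$, and length at least~$4$, respectively. Since $\Lambda_2R'_K=R'_{2K}+R'_{2\triangleright K}$, Lemma~\ref{lem:ribbon} and Theorem~\ref{thm:LR} give
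\[
[s_\nu]A_n=w_2+w_3+w_4
\quad\text{and}\quad
[s_\nu]e_2A_{n-2}=w_2+w_4/4.
\]
It suffices to show that $w_3\le4w_2$. We use two of the moves in~\cite[Lemma~4.1]{TW}.

A word counted by~$w_3$ has the form $123\mid\xi\mid\zeta$, where the run~$\xi$ begins with~$1$ and~$\zeta$ is a possibly empty sequence of runs. If~$\xi$ has no letter~$3$, let~$\xi'$ be the increasing word obtained by inserting~$3$ into~$\xi$. If~$\xi$ has a letter~$3$, then the Yamanouchi condition forces $\xi=123\beta$ for some word~$\beta$. In these two cases, map
\[
123\mid\xi\mid\zeta\ \longmapsto\ 12\mid\xi'\mid\zeta
\quad\text{and}\quad
123\mid123\beta\mid\zeta\ \longmapsto\ 12\mid13\mid23\beta\mid\zeta.
\]
The images have content~$\nu$ and are Yamanouchi by~\eqref{eq:yam}. The letter preceding~$\zeta$ does not decrease, so the displayed bars are run boundaries. Thus the images are counted by~$w_2$. The second run of the image has length at least~$3$ in the first case and length~$2$ in the second, so the map is injective. It preserves the weight in the first case and divides it by~$4$ in the second. Hence $w_3\le4w_2$.
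\end{proof}

\subsection{Compositions with few parts equal to two}

Let~$A_{n,m}$ be the sum of~$u_Je_J$ over all $J\in\Cge n$ with $m_2(J)\le m$.

\begin{proposition}\label{prop:pattern}
For all $n,m\ge0$, we have $A_{n,m}\les2^{m-(n-3)/120}A_n$.
\end{proposition}

\begin{proof}
Put $t=2^{1/120}$ and $A_n'=\sum_{J\in\Cge n}2^{-m_2(J)}u_Je_J$. Since $A_{n,m}\les2^mA_n'$, it suffices to prove $t^{n-3}A_n'\les A_n$. This is clear for~$n\le3$. Let~$n\ge4$. Removing the first part of~$J$ and using induction, then~\eqref{eq:rec}, and then Lemma~\ref{lem:harnack}, we obtain
\begin{align*}
t^{n-3}A_n'
&\les\frac{t^2}2e_2A_{n-2}+\sum_{j=3}^nt^j(j-1)e_jA_{n-j}\\
&=A_n-\Bigl(1-\frac{t^2}2\Bigr)e_2A_{n-2}+\sum_{j=3}^n(t^j-1)(j-1)e_jA_{n-j}\\
&\les\biggl(1-\frac15\Bigl(1-\frac{t^2}2\Bigr)+\sum_{j\ge2}(t^j-1)(j-1)2^{2-j}\biggr)A_n.
\end{align*}
The last sum equals $(2t/(2-t))^2-4$. Since $1<t<1.006$, this is less than~$0.098$, whereas $(1-t^2/2)/5>0.098$. This completes the induction.
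\end{proof}

\subsection{Moving a box to the next row}

One more comparison of Yamanouchi words will be needed for the term~$F_1$.

\begin{lemma}\label{lem:move}
Let~$\mu$ be a partition with $\mu_i-\mu_{i+1}\ge2$, and let~$\tilde\mu$ be obtained by moving one box from row~$i$ to row~$i+1$. Then $[s_\mu]e_J\le3[s_{\tilde\mu}]e_J$ for every composition~$J$.
\end{lemma}

\begin{proof}
Let $J=j_1\dotsm j_l$. Consider all Yamanouchi words $\xi_1\dotsm\xi_l$ in which~$\xi_k$ is strictly increasing of length~$j_k$. Call two of them equivalent if they agree after each letter~$i$ or~$i+1$ is replaced by a star. By Theorem~\ref{thm:LR}, it suffices to compare the contents~$\mu$ and~$\tilde\mu$ within one class.

Let~$h_k$ be the number of stars in $\xi_1\dotsm\xi_k$, and let~$g_k$ be the value of $m_i-m_{i+1}$ on this prefix. A word in the class is determined by the walk $g_0=0,g_1,\dots,g_l$. Its $k$th step is~$\pm1$ if~$\xi_k$ has exactly one star, and~$0$ otherwise. The conditions in~\eqref{eq:yam} that depend on the walk are
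\[
g_k\ge0,\qquad \frac{h_k+g_k}2\le m_{i-1}(\xi_1\dotsm\xi_k),\qquad \frac{h_k-g_k}2\ge m_{i+2}(\xi_1\dotsm\xi_k),
\]
where the second is omitted if~$i=1$. They have the form $0\le g_k\le b_k$, with~$b_k$ depending only on the class.

For $g\ge0$ with $g\equiv h_k\pmod2$, let $(g+1)\varphi_k(g)$ be the number of walks $g_0,\dots,g_k=g$ obeying these rules up to time~$k$. We claim that $\varphi_k(g+2)\le\varphi_k(g)$. This holds for~$k=0$. It also holds if $g+2>b_k$, since the left side then vanishes. Suppose that $g+2\le b_k$. A zero step leaves both values unchanged. At a step~$\pm1$, induction gives
\begin{align*}
\varphi_k(g+2)
&=\frac{(g+2)\varphi_{k-1}(g+1)+(g+4)\varphi_{k-1}(g+3)}{g+3}
\le2\varphi_{k-1}(g+1)\\
&\le\frac{g\,\varphi_{k-1}(g-1)+(g+2)\varphi_{k-1}(g+1)}{g+1}
=\varphi_k(g),
\end{align*}
where the term $g\,\varphi_{k-1}(g-1)$ is zero if~$g=0$. This proves the claim.

Now take $g=\mu_i-\mu_{i+1}-2$. The number of complete walks ending at~$g+2$ is at most $(g+3)/(g+1)\le3$ times the number ending at~$g$.
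\end{proof}

\section{The spiders \texorpdfstring{$S(a,2^d)$}{S(a,2,...,2)} with a long leg are Schur positive}\label{sec:lower}

By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:pattern}, the main task is to bound~$F_je_2^M$ from below for some~$M$ of order~$d^2$. The~$d$ short legs and the~$M$ factors~$e_2$ give $d+M$ interchangeable pairs of points. Our strategy is to average over the choice of the pairs that serve as legs.

\subsection{A trace inequality}

\begin{lemma}\label{lem:trace}
Let $d\ge1$ and $N\ge500d^2$. Let $Y_1,\dots,Y_N$ be symmetric operators on a Euclidean space with all eigenvalues in~$[1,4]$. Let~$Y$ be their mean, with eigenvalues $\beta_1\ge\beta_2\ge\dotsb$. Let~$Z$ be the mean of $Y_{k_1}\dotsm Y_{k_d}$ over all sequences of distinct indices. Then every orthogonal projection~$Q$ of rank~$r$ satisfies
\[
\bigl|\tr(QZ)-\tr(QY^d)\bigr|\le\frac1{50}\sum_{i=1}^r\beta_i^d.
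\]
\end{lemma}

\begin{proof}
Write $Y_k=Y+E_k$, so that $\|E_k\|\le3$ and $\sum_kE_k=0$. For $S\subseteq[d]$ of size~$m$ and $\mathbf k\in[N]^m$, form the product of~$d$ factors having $E_{k_1},\dots,E_{k_m}$ in the positions of~$S$ and~$Y$ elsewhere. Let~$\Phi_S(\mathbf k)$ be the trace of~$Q$ times this product. Then
\[
\tr(QZ)-\tr(QY^d)
=\sum_{m=1}^d\frac1{(N)_m}\sum_{|S|=m}\ \sum_{k_1,\dots,k_m\text{ distinct}}\Phi_S(\mathbf k).
\]
Put $b=\sum_{i\le r}\beta_i^d$. Since every~$\beta_i\ge1$, Proposition~\ref{prop:horn} gives $|\Phi_S(\mathbf k)|\le3^mb$.

The sum of~$\sgn(\sigma)$ over the stabilizer of~$\mathbf k$ in~$\Sg_m$ is~$1$ if~$\mathbf k$ has distinct entries, and~$0$ otherwise. So the innermost sum equals
\[
\sum_{\sigma\in\Sg_m}\sgn(\sigma)\sum_{\mathbf k\text{ constant on the cycles of }\sigma}\Phi_S(\mathbf k).
\]
A permutation with a fixed point contributes zero, because $\sum_kE_k=0$. Any other~$\sigma$ contributes at most $N^{\cyc(\sigma)}3^mb$ in absolute value. Put $x=3d/N\le1/2$, and note that $3^m\binom dm/(N)_m\le x^m/m!$. By the exponential formula, the total is at most
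\[
b\sum_{m\ge1}\frac{x^m}{m!}\sum_{\text{derangements }\sigma\in\Sg_m}N^{\cyc(\sigma)}
=b\biggl(\exp\Bigl(N\sum_{l\ge2}\frac{x^l}l\Bigr)-1\biggr)
\le b\bigl(\exp(Nx^2)-1\bigr).
\]
Since $Nx^2\le9/500$, the last expression is at most~$b/50$.
\end{proof}

\subsection{The inequalities at the center}

Let $N\ge d$ and~$j\ge0$. Take a set
\[
U=\{o\}\sqcup B_0\sqcup B_1\sqcup\dots\sqcup B_N
\]
with $|B_0|=j$ and $|B_1|=\dots=|B_N|=2$. In~$\mathbb R[\Sg_U]$, define
\[
\Pi=\pi_{B_1}\dotsm\pi_{B_N},\qquad
Q=\pi_{B_0\cup\{o\}},\qquad
Y_k=2-\sum_{b\in B_k}(o,b)\quad(k\in[N]).
\]
The elements~$Q$ and~$Y_k$ commute with each of $\pi_{B_0},\dots,\pi_{B_N}$. Moreover,
\begin{equation}\label{eq:Y}
\pi_{B_0}Q=Q
\quad\text{and}\quad
\pi_{B_k}Y_k=\pi_{B_k}+3\pi_{B_k\cup\{o\}}.
\end{equation}
Let~$W^\lambda$ be the image of~$\pi_{B_0}\Pi$ in~$V^\lambda$. On~$W^\lambda$, the element~$Q$ acts as an orthogonal projection, and each~$Y_k$ acts as a symmetric operator with eigenvalues in~$\{1,4\}$.

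\begin{lemma}\label{lem:model}
For distinct $k_1,\dots,k_d\in[N]$ and any $\lambda\vdash|U|$,
\[
[s_\lambda]F_je_2^{N-d}=(j+1)\tr(QY_{k_1}\dotsm Y_{k_d}\mid W^\lambda).
\]
As a consequence,
\begin{equation}\label{eq:crude}
F_j\ges-4^d(j+1)e_{j+1}e_2^d.
\end{equation}
\end{lemma}

\begin{proof}
For $o\notin B$, define a linear map~$\ch_i$ on $\mathbb R[\Sg_{B\cup\{o\}}]$ by $\ch_i(\sigma)=x_i^lp_\mu$, where the cycle through~$o$ has length~$l+1$ and~$\mu$ lists the other cycle lengths. Then $\ch=\sum_ix_i\ch_i$. If two permutations act on sets meeting only in~$o$, then in their product the two cycles through~$o$ merge and the other cycles are unchanged. Thus~$\ch_i$ is multiplicative on such products.

Let $|B|=m$. We have $\ch_i(\pi_B)=e_m$. Choosing the cycle through~$o$ first gives
\[
(m+1)\ch_i(\pi_{B\cup\{o\}})=\sum_{l=0}^m(-x_i)^le_{m-l}=e_m^{(i)}.
\]
By~\eqref{eq:Y}, it follows that $\ch_i(\pi_{B_k}Y_k)=e_2+e_2^{(i)}$. Therefore
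\[
(j+1)\ch(\Pi QY_{k_1}\dotsm Y_{k_d})=F_je_2^{N-d},
\]
and the first formula follows from~\eqref{eq:frob}. Now take~$N=d$. The product of the~$Y_k$ has norm at most~$4^d$ on~$W^\lambda$, so the trace is at least $-4^d\tr(Q\mid W^\lambda)=-4^d[s_\lambda]e_{j+1}e_2^d$. This proves~\eqref{eq:crude}.
\end{proof}

\begin{proposition}\label{prop:prefix}
Let $N=500d^2$ and $M=N-d$. There is a symmetric function $H\ges e_1e_2^N$ such that the following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $F_0e_2^M\ges\frac{49}{50}H$.
\item $F_je_2^M\ges-\frac{j+1}{50}e_jH$ for all~$j\ge2$.
\item $F_1e_2^M\ges e_2^{N+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define~$Y$ and~$Z$ as in Lemma~\ref{lem:trace}. All traces, ranks, and eigenvalues below are taken on~$W^\lambda$. Averaging in Lemma~\ref{lem:model} gives
\[
[s_\lambda]F_je_2^M=(j+1)\tr(QZ).
\]
Let $H=\ch(\Pi Y^d)$, computed with $B_0=\emptyset$. In that case $[s_\lambda]H=\tr(Y^d)\ge\dim W^\lambda=[s_\lambda]e_1e_2^N$. For general~$j$ we have $\tr(Y^d)=[s_\lambda]e_jH$, because~$\pi_{B_0}$ and~$\Pi Y^d$ act on disjoint sets. By Lemma~\ref{lem:trace},
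\[
\tr(QZ)\ge\tr(QY^d)-\tr(Y^d)/50.
\]
Since $Q=1$ for~$j=0$, and $\tr(QY^d)\ge0$ for all~$j$, we obtain~(1) and~(2).

Now let $j=1$ and $\lambda\vdash2N+2$. Let~$r$ be the rank of~$Q$. It suffices to prove that
\begin{equation}\label{eq:overlap}
\sum_{i=1}^r\beta_i^d\le24\tr(QY^d).
\end{equation}
Indeed, Lemma~\ref{lem:trace} then gives $2\tr(QZ)\ge\tr(QY^d)\ge\tr(Q)=[s_\lambda]e_2^{N+1}$.

Identify~$U$ with~$[2N+2]$ so that $o=2N+1$ and $B_0=\{2N+2\}$. Then
\[
Y=2-\frac1N\sum_{b\le2N}(b,\,2N+1)
\quad\text{and}\quad
Q=\frac{1-(2N+1,\,2N+2)}2.
\]
By Proposition~\ref{prop:young}, the space~$W^\lambda$ has an orthonormal basis containing $\kappa_\mu=[s_\mu]e_2^N$ vectors from each~$V^{\mu,\nu}$. These are eigenvectors of~$Y$ with eigenvalue
\[
\beta(\mu,\nu)=2-c(\nu/\mu)/N.
\]
Call a chain $\mu\subset\nu\subset\lambda$, and its basis vectors, \emph{singular} if the two boxes of~$\lambda/\mu$ lie in one row, and \emph{regular} otherwise. The nonzero integer $c(\lambda/\nu)-c(\nu/\mu)$ equals~$1$ exactly for the singular chains. Hence~$Q$ annihilates the singular vectors, and $\langle Qv,v\rangle\ge1/4$ for every regular vector~$v$. It follows that~$r$ is at most the number of regular vectors, and that
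\[
\Sigma\coloneqq\sum_{\text{regular chains}}\kappa_\mu\,\beta(\mu,\nu)^d\le4\tr(QY^d).
\]

The left side of~\eqref{eq:overlap} is a sum over~$r$ basis vectors, which we divide into three classes. We will use the following bound: if~$\beta$ and~$\beta'$ are eigenvalues of~$Y$ with $\beta\le\beta'+2/N$, then $(\beta/\beta')^d\le(1+2/N)^d\le5/4$.
\begin{enumerate}[label=(\alph*)]
\item
The regular vectors contribute at most~$\Sigma$.
\item
A singular chain with boxes in row~$1$ has $c(\nu/\mu)=\lambda_1-2$, while every chain has $c(\nu/\mu)\le\lambda_1-1$. So its eigenvalue exceeds that of any regular vector by at most~$1/N$. At most~$r$ such vectors occur in the sum, and we may match them with distinct regular vectors. They contribute at most~$5\Sigma/4$.
\item
For each~$i\ge2$, there is at most one singular chain with boxes in row~$i$. It has $c(\nu/\mu)=\lambda_i-i-1$. Let~$\tilde\mu$ be obtained from~$\lambda$ by removing one box from each of rows~$i-1$ and~$i$. By Lemma~\ref{lem:move}, $\kappa_\mu\le3\kappa_{\tilde\mu}$. Form~$\tilde\nu$ from~$\tilde\mu$ by adding a box to row~$i$ if $\lambda_{i-1}>\lambda_i$, and to row~$i-1$ if $\lambda_{i-1}=\lambda_i$. The chain $\tilde\mu\subset\tilde\nu\subset\lambda$ is regular, and $c(\tilde\nu/\tilde\mu)\le\lambda_i-i+1$. Thus $\beta(\mu,\nu)\le\beta(\tilde\mu,\tilde\nu)+2/N$. Different rows~$i$ give different partitions~$\tilde\mu$, so these vectors contribute at most~$15\Sigma/4$.
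\end{enumerate}
The total is at most~$6\Sigma$, which proves~\eqref{eq:overlap}.
\end{proof}

\subsection{Extension along the long leg}

We are ready for the first main result.

\begin{theorem}\label{thm:spider}
For all integers $d\ge1$ and $a\ge61000d^2$, the spider~$S(a,2^d)$ is Schur positive. Consequently, $\Delta_s(n)>\sqrt n/250$ for all~$n\ge2$.
\end{theorem}

\begin{proof}
Let $N$, $M$, and~$H$ be as in Proposition~\ref{prop:prefix}. Write
\[
A_k=e_2^MA_k^++A_k^-,\qquad\text{where }A_k^-=A_{k,M-1}.
\]
Both~$A_k^+$ and~$A_k^-$ are $e$-positive. Prepending a part~$j$ to a composition~$J$ multiplies~$u_J$ by~$j-1$ and increases~$m_2(J)$ by~$0$ or~$1$. Comparing $e$-expansions, and using $j+1\le3(j-1)$ for~$j\ge2$, we find
\begin{equation}\label{eq:prepend}
\sum_{j=2}^a(j+1)e_jA_{a-j}^+\les3A_a^+
\quad\text{and}\quad
\sum_{j=2}^a(j+1)e_jA_{a-j}^-\les3A_{a,M}.
\end{equation}
For $k\in\{a-1,a\}$ we have $(k-3)/120\ge508d^2\ge M+2d+4$. By Proposition~\ref{prop:pattern},
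\begin{equation}\label{eq:rare}
A_k^-\les A_{k,M}\les\frac{A_k}{16\cdot4^d},
\quad\text{and hence}\quad
e_2^MA_k^+\ges\frac{A_k}2.
\end{equation}

Consider first the term~$j=1$ in Lemma~\ref{lem:reduction}. By Proposition~\ref{prop:prefix}(3), \eqref{eq:crude}, and~\eqref{eq:rare},
\[
F_1A_{a-1}
\ges e_2^{N+1}A_{a-1}^+-2\cdot4^de_2^{d+1}A_{a-1}^-
\ges\Bigl(\frac12-\frac18\Bigr)e_2^{d+1}A_{a-1}
\ges0.
\]
For the other terms, Proposition~\ref{prop:prefix}(1) and~(2), together with \eqref{eq:prepend} and~\eqref{eq:rare}, give
\[
\sum_{j\ne1}F_je_2^MA_{a-j}^+
\ges\frac{49-3}{50}HA_a^+
\ges\frac12e_1e_2^NA_a^+
\ges\frac14e_1e_2^dA_a.
\]
Since $e_{j+1}\les e_1e_j$, inequalities \eqref{eq:crude}, \eqref{eq:prepend}, and~\eqref{eq:rare} give
\[
\sum_{j\ne1}F_jA_{a-j}^-
\ges-4^de_1e_2^d\bigl(A_a^-+3A_{a,M}\bigr)
\ges-\frac14e_1e_2^dA_a.
\]
Adding the last three displays shows that $X_{S(a,2^d)}\ges0$.

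Finally, let $n\ge2$ and $d=\lfloor\sqrt n/250\rfloor$. If~$d=0$, the path~$P_n$ gives the stated bound. Otherwise $a=n-2d-1\ge61000d^2$, and~$S(a,2^d)$ is a Schur-positive tree on~$n$ vertices whose center has degree $d+1>\sqrt n/250$.
\end{proof}

\section{Trees of much larger degree are not Schur positive}\label{sec:upper}

Throughout this section, $T$ is a tree on~$n$ vertices. A \emph{subtree} is a nonempty connected subgraph. We write~$|D|$ for the number of vertices of a subtree~$D$, and~$t_L$ for the number of subtrees with~$L$ vertices.

\subsection{A variance inequality for subtrees}

For $\sigma\in\Sg_n$ of cycle type~$\mu$, let~$\psi(\sigma)$ be the number of edge sets $E'\subseteq E(T)$ of type~$\mu$, divided by the number of permutations of type~$\mu$. Extend~$\psi$ linearly to~$\mathbb R[\Sg_n]$. An edge set of type~$\mu$ has $n-\ell(\mu)$ edges, so~\eqref{eq:p} and the Frobenius formula give
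\begin{equation}\label{eq:psi}
\psi=\frac1{n!}\sum_{\lambda\vdash n}\bigl([s_\lambda]X_T\bigr)\sgn\cdot\chi^\lambda
\quad\text{and}\quad
\psi(1)=1.
\end{equation}
By a \emph{cycle} we mean a cyclic order on a nonempty subset of~$[n]$, called its support. It acts as a permutation of~$[n]$. In particular, there are~$n$ cycles of length~$1$, and each acts as the identity.

\begin{lemma}\label{lem:psi}
Let $L_1,\dots,L_r\ge1$ have sum $L\le n$. The sum of $\psi(c_1\dotsm c_r)$ over all sequences of disjoint cycles of lengths $L_1,\dots,L_r$ equals the number of sequences of vertex-disjoint subtrees of orders $L_1,\dots,L_r$. In particular, each such product satisfies
\[
(n)_L\,\psi(c_1\dotsm c_r)\le\prod_{i=1}^rL_it_{L_i}.
\]
\end{lemma}

\begin{proof}
Let~$\mu$ consist of the parts $L_1,\dots,L_r$ and~$n-L$ further parts~$1$. Let~$m$ count the sequences of distinct indices $i_1,\dots,i_r$ with $\mu_{i_k}=L_k$ for all~$k$. Each permutation of type~$\mu$ arises from~$m$ sequences of cycles, and each edge set of type~$\mu$ arises from~$m$ sequences of subtrees. This proves the equality. The inequality follows because there are $(n)_L/(L_1\dotsm L_r)$ sequences of cycles, all with the same value of~$\psi$.
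\end{proof}

For an integer~$K\ge1$ and a real number~$z>0$, put
\[
\Gamma=\sum_{\substack{|D|,\,|D'|\le K\\ D\cap D'\ne\emptyset}}z^{|D|+|D'|}
\quad\text{and}\quad
\Omega=\sum_{L=1}^{2K}L^2t_Lz^{L+1},
\]
where the first sum runs over ordered pairs of subtrees with a common vertex.

\begin{proposition}\label{prop:variance}
If~$T$ is Schur positive and $\Omega+4K^3z<1$, then
\[
\Gamma\le\frac{\Omega}{1-\Omega-4K^3z}.
\]
\end{proposition}

\begin{proof}
Let $\alpha=\sum_cz^{|c|}c$, summed over all cycles~$c$ of length $|c|\le K$. This element is invariant under inversion, so it acts as a symmetric operator on every~$V^\lambda$. By~\eqref{eq:psi}, the function~$\psi$ is a nonnegative combination of irreducible characters. Hence $\psi\bigl((\alpha-\psi(\alpha))^2\bigr)\ge0$, that is, $\psi(\alpha)^2\le\psi(\alpha^2)$. By Lemma~\ref{lem:psi}, we have $\psi(\alpha)=\sum_{|D|\le K}z^{|D|}$, and the disjoint pairs of subtrees in~$\psi(\alpha)^2$ cancel the disjoint pairs of cycles in~$\psi(\alpha^2)$. Therefore
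\begin{equation}\label{eq:meet}
\Gamma\le\sum_{(c,c')}z^{|c|+|c'|}\psi(c'c),
\end{equation}
where~$c$ and~$c'$ are cycles of length at most~$K$ whose supports meet.

Suppose that the supports have~$k$ common points, so that $1\le k\le K$. Mark one of them, and number them $1,\dots,k$ along~$c$, starting from the marked point. The first-return maps of~$c$ and~$c'$ on these points are $\gamma=(1,2,\dots,k)$ and some $\gamma'\in\Sg_k$. Put $\sigma=\gamma'\gamma$. Let~$a_x$ be the number of points that~$c$ visits strictly between~$x$ and~$\gamma(x)$, and let~$b_x$ be the number that~$c'$ visits strictly between~$x$ and~$\gamma'(x)$.

Starting from~$x$, the permutation~$c'c$ visits the~$a_x$ points following~$x$ in~$c$, then the~$b_{\gamma(x)}$ points following~$\gamma(x)$ in~$c'$, and then reaches~$\sigma(x)$. This takes
\[
l_x=1+a_x+b_{\gamma(x)}
\]
steps. So the cycles of~$c'c$ on the union of the supports correspond to the cycles~$O$ of~$\sigma$, and have lengths $L_O=\sum_{x\in O}l_x\le2K$. The union has $L=\sum_xl_x$ points, and $|c|+|c'|=L+k$.

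A marked pair is determined by~$\sigma$, the numbers~$a_x$ and~$b_x$, and one of the~$(n)_L$ labelings of these~$L$ points. Each value of~$l_x$ allows~$l_x$ choices of $(a_x,b_{\gamma(x)})$. By~\eqref{eq:meet} and Lemma~\ref{lem:psi},
\[
\Gamma\le\sum_{k=1}^K\frac1k\sum_{\sigma\in\Sg_k}\ \prod_{\text{cycles $O$ of $\sigma$}}\Omega_{|O|},
\quad\text{where}\quad
\Omega_r=\sum_{L=1}^{2K}Lt_Lz^{L+r}\sum_{(l_1,\dots,l_r)\vDash L}l_1\dotsm l_r.
\]
The innermost sum has at most~$L^{r-1}$ terms, each at most~$L^r$. Thus $\Omega_r\le\Omega\eta^{r-1}$, where $\eta=4K^2z$. Finally,
\[
\sum_{\sigma\in\Sg_k}\Omega^{\cyc(\sigma)}\eta^{k-\cyc(\sigma)}
=\prod_{i=0}^{k-1}(\Omega+i\eta)
\le\Omega(\Omega+K\eta)^{k-1}.
\]
Summing over~$k$ gives the desired bound.
\end{proof}

\subsection{The upper bound for all trees}

Root~$T$ at a vertex of maximum degree. The \emph{top} of a subtree is its vertex nearest to the root. Give each subtree~$D$ the weight~$z^{|D|}$, and let~$f_v$ be the total weight of the subtrees with top~$v$. Then
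\begin{equation}\label{eq:f}
f_v=z\prod_{u\text{ child of }v}(1+f_u).
\end{equation}
From now on, let~$z$ be the unique positive number for which
\begin{equation}\label{eq:z}
\sum_vf_v^2=1,
\end{equation}
and let $K=\lfloor n^{1/10}\rfloor$. All thresholds on~$n$ and all implied constants below are independent of~$T$.

\begin{lemma}\label{lem:Gamma}
If~$n$ is sufficiently large, then $\Gamma\ge1/4$.
\end{lemma}

\begin{proof}
We have $f_v\le z(1+z)^{n-1}$. If $z\le1/n$, then $f_v\le3/n$ for all~$v$, contradicting~\eqref{eq:z} when~$n>9$. Thus $z>1/n$. Put $q_u=f_u/(1+f_u)$. By~\eqref{eq:f},
\begin{equation}\label{eq:children}
\sum_{u\text{ child of }v}q_u\le\sum_{u\text{ child of }v}\log(1+f_u)=\log(f_v/z)\le\log n.
\end{equation}

Let~$g_v$ be the weighted mean order of a subtree with top~$v$. Logarithmic differentiation of~\eqref{eq:f} gives $g_v=1+\sum_uq_ug_u$, summed over the children of~$v$. Hence
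\[
g_v=\sum_wq(v,w),
\]
where~$w$ runs over~$v$ and its descendants, and~$q(v,w)$ is the product of~$q_u$ over the vertices~$u\ne v$ of the path from~$v$ to~$w$.

Call~$u$ \emph{big} if $f_u>n^{-1/25}$. By~\eqref{eq:z}, there are at most~$n^{2/25}$ big vertices. Given~$w$, let~$v'$ be the last vertex on the path from~$v$ to~$w$ that is big or equals~$v$. Then $q(v,w)\le q(v',w)$. Fix~$v'$ and consider the vertices~$w$ that give rise to it. By~\eqref{eq:children}, those at distance~$j$ from~$v'$ contribute at most~$(\log n)^j$ in total. Those at distance at least~$25$ contribute at most~$1/n$ each. Consequently, for large~$n$,
\[
g_v\le\bigl(n^{2/25}+1\bigr)\bigl(25(\log n)^{24}+1\bigr)\le K/2.
\]
By Markov's inequality, the subtrees with top~$v$ and order at most~$K$ have total weight at least~$f_v/2$. Any two of them meet in~$v$. Hence $\Gamma\ge\sum_vf_v^2/4=1/4$.
\end{proof}

\begin{lemma}\label{lem:Omega}
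If~$n$ is sufficiently large and $z\le1/(10\sqrt n)$, then $\Omega\le1/10$.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if its degree exceeds~$\sqrt n$. There are fewer than~$2\sqrt n$ heavy vertices.

Let $u_1=u,u_2,u_3,\dots$ be the path from a vertex~$u$ to the root. A subtree that contains~$u$ and has top~$u_j$ splits, when the edges of this path are deleted, into subtrees with tops $u_1,\dots,u_j$. So the subtrees containing~$u$ have total weight at most
\[
\sum_{j\ge1}f_{u_1}\dotsm f_{u_j}\le f_u\Bigl(1+\sum_{i\ge1}i^{-i/2}\Bigr)\le3f_u,
\]
by~\eqref{eq:z} and the arithmetic--geometric mean inequality. By the Cauchy--Schwarz inequality, the subtrees containing a heavy vertex have total weight at most $3(2\sqrt n)^{1/2}$. Their contribution to~$\Omega$ is at most
\[
4K^2z\cdot3(2\sqrt n)^{1/2}=O(n^{-1/20}).
\]

Call the remaining subtrees \emph{light}. Let $x=1/(\mathrm e\sqrt n)$, where $\mathrm e=\exp(1)$. Since $x(1+\mathrm ex)^{\sqrt n}\le\mathrm ex$, induction from the leaves shows that the sum of~$x^{|D|}$ over the light subtrees with a given top is at most~$\mathrm ex$. Thus there are at most $\mathrm en(\mathrm e\sqrt n)^{L-1}$ light subtrees of order~$L$. Their contribution to~$\Omega$ is at most
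\[
\mathrm enz^2\sum_{L\ge1}L^2(\mathrm ez\sqrt n)^{L-1}
\le\frac{\mathrm e}{100}\cdot\frac{1+\mathrm e/10}{(1-\mathrm e/10)^3}<0.09.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For all sufficiently large~$n$, every Schur-positive tree on~$n$ vertices has maximum degree at most $6\sqrt n\log n$.
\end{theorem}

\begin{proof}
Let~$T$ be Schur positive with maximum degree~$\Delta$, and put $z_0=1/(10\sqrt n)$. Suppose that $z\le z_0$. Then $4K^3z=O(n^{-1/5})$, and $\Omega\le1/10$ by Lemma~\ref{lem:Omega}. Proposition~\ref{prop:variance} gives $\Gamma\le1/8$ for large~$n$, contradicting Lemma~\ref{lem:Gamma}.

Hence $z>z_0$. At the root, \eqref{eq:f} and~\eqref{eq:z} give $1\ge z_0(1+z_0)^\Delta$. Therefore
\[
\Delta\le\frac{\log(10\sqrt n)}{\log(1+z_0)}=\bigl(5+o(1)\bigr)\sqrt n\log n.\qedhere
\]
\end{proof}

\subsection{The sharp order for spiders}

For spiders, the Schur functions with at most two columns already give an upper bound that matches Theorem~\ref{thm:spider} up to a constant factor.

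\begin{theorem}\label{thm:upper.spider}
A Schur-positive spider on~$n$ vertices has fewer than $26\sqrt n+3$ legs.
\end{theorem}

\begin{proof}
Let~$T$ be a Schur-positive spider with~$k$ legs. For a map $\epsilon\colon V(T)\to\{\pm1\}$, let~$b(\epsilon)$ count the edges whose ends have equal signs, and put $S(\epsilon)=\sum_v\epsilon_v$. Applying the involution~$\omega$ to~\eqref{eq:p} and specializing to two variables gives
\[
(\omega X_T)(x,x^{-1})
=\sum_{E'\subseteq E(T)}p_{\tau(E')}(x,x^{-1})
=\sum_\epsilon2^{b(\epsilon)}x^{S(\epsilon)}.
\]
Choose~$\epsilon$ at random with probability proportional to~$2^{b(\epsilon)}$. Each nonzero $s_\lambda(x,x^{-1})$ has the form $x^m+x^{m-2}+\dots+x^{-m}$. Since~$\omega X_T$ is Schur positive, the distribution of~$S$ is symmetric and
\begin{equation}\label{eq:unimodal}
\Pr(S=i)\ge\Pr(S=i+2)\qquad(i\ge0).
\end{equation}

Condition on the center having sign~$+1$, an event of probability~$1/2$. The products~$\epsilon_u\epsilon_v$ over the edges~$uv$ are then independent with mean~$1/3$. So all signs have positive mean, and the conditional mean~$m$ of~$S$ is at least $1+k/3$. Signs on different legs are independent, and two signs at distance~$j$ on one leg have covariance at most~$3^{-j}$. Thus the conditional variance of~$S$ is at most~$2n$. Put $w=\sqrt{8n}$. By Chebyshev's inequality, the unconditional probability that~$S$ lies in $(m-w,\,m+w)$ is at least~$3/8$.

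Suppose that $m\ge3w+2$. Shift this interval to the left by an even integer between~$2w$ and~$2w+2$. The new interval consists of positive numbers and is disjoint from the old one. By~\eqref{eq:unimodal}, it also has probability at least~$3/8$. Then $\Pr(S>0)\ge3/4$, contradicting symmetry. Hence $1+k/3<3w+2$, and so $k<9\sqrt{8n}+3<26\sqrt n+3$.
\end{proof}

\end{document}
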